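# The sharp existence threshold for path-dependent rough differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $dY=b(t,Y)\,dt+\sigma(t,Y)\,d\mathbf X$, where $\mathbf X$ is a $p$-rough path and $\sigma$ is a non-anticipative functional that is Lipschitz together with its first $k$ vertical Dupire derivatives. We prove that local solutions always exist if and only if $(p-1)^{k+1}<p^k$. This gives an existence theorem for every $p$. Under the hypotheses for which Gao and Li proved existence when $p<3$, the true threshold is $p=3.1479\ldots$. We also show that uniqueness fails for every $k$ and every $p>1$.

## 1. Introduction

### Setting

For a càdlàg path $x:[0,T]\to\mathbb R^q$ write $x_t=x(\cdot\wedge t)$ and $x_{s,t}=x(t)-x(s)$. All functionals are non-anticipative, that is, $F(t,x)=F(t,x_t)$. Continuity and Lipschitz continuity refer to
$$d_\infty((t,x),(s,y))=|t-s|+\|x_t-y_s\|_\infty .$$
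Following Dupire [8], the vertical derivative $\nabla F(t,x)$ is the derivative of $z\mapsto F(t,x_t+z1_{[t,T]})$ at $0$. The horizontal derivative $DF(t,x)$ is the right derivative of $h\mapsto F(t+h,x_t)$ at $0$. We call $F$ *static* if $F(t,x_s)=F(s,x)$ for all $s\le t$; then $DF=0$.

- $\mathcal L^k$ is the class of $F$ for which $F,\nabla F,\dots,\nabla^kF$ exist and are Lipschitz. The tensors $\nabla F,\dots,\nabla^kF$ are then bounded and symmetric.
- $\mathcal L^k_0$ is the class of bounded $F\in\mathcal L^k$ for which $F,\nabla F,\dots,\nabla^kF$ are all static.

A *control* is a function $\omega(s,t)=\varphi(t)-\varphi(s)\ge t-s$ with $\varphi$ continuous. Every continuous superadditive control is dominated by one of this form.

Let $p\ge1$ and $N=\lfloor p\rfloor$. A *$p$-rough path* is a family $\mathbf X^w_{s,t}$, indexed by words $w$ in $\{1,\dots,d\}$ of length $|w|\le N$, such that
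$$\mathbf X^\emptyset=1,\qquad \mathbf X^w_{s,t}=\sum_{w=w_1w_2}\mathbf X^{w_1}_{s,u}\mathbf X^{w_2}_{u,t},\qquad |\mathbf X^w_{s,t}|\le\omega_X(s,t)^{|w|/p}$$
for some control $\omega_X$. For $p\ge3$ we also require the shuffle identities, so that $\mathbf X$ is weakly geometric. For $p<3$ we do not. A scalar path $X$ is lifted by $X_{s,t}^j/j!$.

Consider
$$dY=b(t,Y)\,dt+\sum_{i=1}^d\sigma_i(t,Y)\,d\mathbf X^i\quad\text{on }[t_0,T],\qquad Y|_{[0,t_0]}=\xi. \tag{1}$$
Put $\sigma_{iw}=\nabla\sigma_w[\sigma_i]$ and
$$\Xi_{s,t}=\sum_{1\le|w|\le N}\sigma_w(s,Y)\mathbf X^w_{s,t}.$$
For $\sigma\in\mathcal L^k$ this is defined when $p<k+2$. A *solution* is a continuous extension $Y$ of $\xi$ such that
$$Y(t)=\xi(t_0)+\int_{t_0}^tb(r,Y)\,dr+\lim_{|\pi|\to0}\sum_{[u,v]\in\pi}\Xi_{u,v}, \tag{2}$$
where $\pi$ runs over partitions of $[t_0,t]$.

### Previous results

Ananova [1] introduced the following hypothesis.

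**(A)** The functionals $\sigma,D\sigma,\nabla\sigma,D\nabla\sigma,\nabla^2\sigma$ exist and are Lipschitz.

Every $\sigma\in\mathcal L^2_0$ satisfies (A), and (A) implies $\sigma\in\mathcal L^2$. Under (A), with $b$ Lipschitz, she proved existence for $2\le p<1+\sqrt2$. Gao and Li [10] extended this to $2\le p<3$. To our knowledge this is the best existence theorem for general Dupire-regular coefficients.

Higher-order functional Taylor estimates along $\alpha$-Hölder paths are also known. For the remainder of order $m$, Bielert [5] obtains the exponent $\alpha(1+m\alpha)$, assuming horizontal derivatives. For the class $\mathcal L^m$, Ananova and Cont [3] obtain $\alpha(m+\alpha)/(m(1-\alpha)+\alpha)$, and they recover the first-order exponent $2\alpha$ when $\sqrt2-1<\alpha\le\frac12$.

Uniqueness is known under hypotheses of other kinds, such as Lipschitz conditions on spaces of controlled paths [12] or a Volterra structure [3]. It fails for reflected equations [11]. Without path dependence, $k$ Lipschitz derivatives give existence for $p<k+2$ and uniqueness for $p<k+1$ [7, 9].

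### New results

The function $p\mapsto p(1-1/p)^{k+1}$ increases from $0$ to $\infty$ on $[1,\infty)$. Let $p_k$ be the point where it equals $1$, so that $(p_k-1)^{k+1}=p_k^{\,k}$. Then
$$p_0=2,\qquad p_1=\tfrac{3+\sqrt5}2\approx2.618,\qquad p_2\approx3.1479,\qquad p_3\approx3.630,\qquad p_4\approx4.080 .$$
We have $p_k\to\infty$, and $p_k\le k+2$ by Bernoulli's inequality.

**Theorem 1 (existence).** Let $k\ge0$ and $1\le p<p_k$. Let $\mathbf X$ be a $p$-rough path, let $\xi$ be continuous and let $\sigma\in\mathcal L^k$. Let $b$ be continuous, with $|b(t,x)|\le K_b(1+\|x_t\|_\infty)$.

(a) If $\sigma$ is bounded, then (1) has a solution on $[t_0,T]$. For some control $\omega$ and some $\gamma>1$ it satisfies
$$\Big|Y_{s,t}-\int_s^tb(r,Y)\,dr-\Xi_{s,t}\Big|\le C\omega(s,t)^\gamma. \tag{3}$$

(b) In general, (1) has either a solution on $[t_0,T]$, or an unbounded solution on $[t_0,T^*)$ for some $T^*\in(t_0,T]$.

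**Theorem 2 (sharpness).** Let $k\ge0$ and $p\ge p_k$. There are a bounded $F\in\mathcal L^k$ and a $1/p$-Hölder path $X:[0,1]\to\mathbb R$, piecewise linear on $[s,1]$ for every $s>0$, such that
$$dY^1=dX,\qquad dY^2=F(t,Y^1)\,dX,\qquad Y(0)=0$$
has no solution on any interval $[0,\tau]$. In fact no continuous path with $Y(0)=0$ solves the equation classically on $(0,\tau]$. If $p>p_k$, one can take $F\in\mathcal L^k_0$.

**Theorem 3 (non-uniqueness).** Let $k\ge0$ and $p>1$. There are a scalar $1/p$-Hölder path $X$ and $\sigma\in\mathcal L^k_0$ such that $dY=\sigma(t,Y)\,dX$, $Y(0)=0\in\mathbb R^2$, has a continuum of solutions in the Riemann–Stieltjes sense. They satisfy (2) and (3) whenever $\Xi$ is defined.

For $2\le p<3$, estimate (3) gives $Y_{s,t}-\sigma(s,Y)X_{s,t}=O(\omega(s,t)^{2/p})$. Our solutions are therefore controlled-path solutions in the sense of [10]. The theorems have the following consequences.

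- Under (A), existence holds for $p<p_2\approx3.1479$ and fails for $p>p_2$. We settle the value $p=p_2$ for $\mathcal L^2$, but not for the smaller class (A).
- Horizontal derivatives are never needed, and the drift need not be Lipschitz. One vertical derivative suffices for $p<p_1$, which already covers the range of [1].
- For $p\ge2$, the exact requirement is $k>\log(p-1)/\log\frac p{p-1}$. So about $p\log p$ derivatives are needed, compared with about $p$ without path dependence.

The main theorem of [10] is stated on all of $[t_0,T]$ without assuming $\sigma$ bounded. In that generality only local existence holds. Section 7 shows that the second alternative in Theorem 1(b) does occur under (A) when $2<p<3$.

Throughout,
$$\alpha=1/p,\qquad\beta=1-\alpha,\qquad\theta_m=\alpha\beta^{-m}.$$
For $p>1$, the condition $p<p_k$ is equivalent to $\theta_{k+1}>1$.

## 2. The optimal Taylor estimate

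For $G\in\mathcal L^m$ put
$$R^m_{s,t}(G,x)=G(t,x)-\sum_{j=0}^m\frac1{j!}\nabla^jG(s,x)[x_{s,t}^{\otimes j}].$$

**Theorem 4.** Let $p>1$, $\theta_m<1$ and $G\in\mathcal L^m$. Let $\omega$ be a control with $\omega(s,t)\le1$, and suppose $|x_{u,v}|\le H\omega(u,v)^\alpha$ for $s\le u\le v\le t$. Then
$$|R^m_{s,t}(G,x)|\le C\,\omega(s,t)^{\theta_m}.$$
Here $C$ depends only on $m,p,H$, the dimensions, and the Lipschitz constants of $G,\dots,\nabla^mG$.

For $m\ge1$ the exponent $\theta_m$ exceeds both order-$m$ exponents quoted above. It is optimal, by Remark 10. Comparing $x$ with a polygonal path is an idea from [2], also used in [1, 5, 10]. The new ingredient is a simultaneous induction on two bounds, each used on its own range of scales.

The next lemma uses the step-path argument of [6] and [3].

**Lemma 5.** Let $m\ge1$, let $G\in\mathcal L^m$ have Lipschitz constant $K$, and let $x$ be Lipschitz on $[s,t]$. For uniform partitions $(t_i)$ of $[s,t]$ with mesh $h\to0$,
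$$\Big|\sum_iR^m_{t_i,t_{i+1}}(G,x)\Big|\le K(t-s)+O(h).$$

*Proof.* Let $y=x(t_i)$ on each $[t_i,t_{i+1})$, and $y=x$ elsewhere. Then $\|y-x\|_\infty=O(h)$, and
$$|G(t_{i+1},y_{t_i})-G(t_i,y)|\le Kh .$$
The path $y_{t_{i+1}}$ is the vertical perturbation of $y_{t_i}$ at time $t_{i+1}$ by $x_{t_i,t_{i+1}}$. Since $\nabla G$ is Lipschitz,
$$G(t_{i+1},y)-G(t_{i+1},y_{t_i})=\nabla G(t_i,x)[x_{t_i,t_{i+1}}]+O(h^2).$$
Sum over $i$, using $G(s,y)=G(s,x)$ and $G(t,y)=G(t,x)+O(h)$. The Taylor terms of order at least two contribute $O(h)$ in total. ∎

*Proof of Theorem 4.* Write $\omega(u,v)=\varphi(v)-\varphi(u)$. Replace $x$ by $x\circ\varphi^{-1}$, and $G$ by $(\tau,y)\mapsto G(\varphi^{-1}(\tau),y\circ\varphi)$. This commutes with $\nabla$. It does not increase Lipschitz constants, because $\varphi^{-1}$ is $1$-Lipschitz. So we may assume $\omega(u,v)=v-u$.

Put $h=t-s\le1$. We prove the following two statements by induction on $m$, for all $G,H,x,s,t$.

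- $(\mathrm I_m)$: $\ |R^m_{s,t}(G,x)|\le Ch^{\theta_m}$.
- $(\mathrm{II}_m)$: If also $|x_{u,v}|\le H\ell^{\alpha-1}(v-u)$ on $[s,t]$ for some $\ell\in(0,1]$, then $|R^m_{s,t}(G,x)|\le C\ell^{\alpha-\beta^m}h$.

For $m=0$ both follow from the Lipschitz property. Let $m\ge1$. Since $\theta_j<\theta_m<1$ for $j<m$, both statements are available for all $j<m$.

*Proof of $(\mathrm{II}_m)$.* Let $u<r<v$. Re-expanding the Taylor polynomial based at $x(u)$ around $x(r)$ gives
$$R^m_{u,v}(G,x)-R^m_{u,r}(G,x)-R^m_{r,v}(G,x)=\sum_{i=1}^m\frac1{i!}R^{m-i}_{u,r}(\nabla^iG,x)[x_{r,v}^{\otimes i}].$$
Let $S_n$ be the sum of $R^m_{u,v}(G,x)$ over the partition of $[s,t]$ into cells of length $h_n=2^{-n}h$. Write $j=m-i$. By $(\mathrm I_j)$ and $(\mathrm{II}_j)$,
$$|S_{n-1}-S_n|\le Ch\sum_{i=1}^mh_n^{i\alpha-1}\min\big(h_n^{\theta_j},\ \ell^{\alpha-\beta^j}h_n\big).$$
Bernoulli's inequality gives $1-i\alpha\le\beta^i$. Hence
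$$|S_{n-1}-S_n|\le Ch\sum_{i=1}^m\min\big(h_n^{\theta_j-\beta^i},\ \ell^{\alpha-\beta^j}h_n^{1-\beta^i}\big).$$

Here $\theta_j-\beta^i=\beta^i(\theta_m-1)<0$ and $1-\beta^i>0$. At $h_n=\ell^{\beta^j}$ both entries of the minimum equal $\ell^{\alpha-\beta^m}$. Use the first entry above this scale and the second below it. Summing the two geometric series gives
$$\sum_n|S_{n-1}-S_n|\le Ch\,\ell^{\alpha-\beta^m}.$$
By Lemma 5, $\limsup_n|S_n|\le Kh$. Also $\ell^{\alpha-\beta^m}\ge1$, because $\theta_m<1$. Since $S_0=R^m_{s,t}(G,x)$, this proves $(\mathrm{II}_m)$.

*Proof of $(\mathrm I_m)$.* Divide $[s,t]$ into equal cells of length $\ell\in[\frac12h^{1/\beta^m},h^{1/\beta^m}]$. Let $y$ interpolate $x$ linearly on these cells, and let $y=x$ elsewhere. On $[s,t]$ the path $y$ has Hölder constant at most $3H$ and speed at most $H\ell^{\alpha-1}$. Moreover $\|y-x\|_\infty\le2H\ell^\alpha$.

The Taylor polynomials in $R^m_{s,t}(G,x)$ and $R^m_{s,t}(G,y)$ coincide. By $(\mathrm{II}_m)$,
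$$|R^m_{s,t}(G,x)|\le C\ell^\alpha+C\ell^{\alpha-\beta^m}h\le Ch^{\theta_m}.\qquad∎$$

## 3. Proof of Theorem 1

Take $k$ minimal with $p<p_k$. Increase $p$ slightly, without changing $N$, so that $p>1$ and
$$\theta_k<1<\theta_{k+1}.$$
Assume first that $\sigma$ is bounded. Then $\sigma_w$ is a bounded element of $\mathcal L^{k+1-|w|}$. For $1\le j\le N$ we have $\theta_{k+1-j}=\beta^j\theta_{k+1}>1-j\alpha$. Therefore
$$\gamma:=\min\Big\{(N+1)\alpha,\ \min_{1\le j\le N}(\theta_{k+1-j}+j\alpha)\Big\}>1 .$$

**Lemma 6.** Let $\omega\ge\omega_X$ be a control, and let $s\le u\le t$ with $\omega(s,t)\le1$. Suppose that $|Y_{r,r'}|\le H\omega(r,r')^\alpha$ on $[s,u]$ and that $|Y_{s,u}-\Xi_{s,u}|\le2\omega(s,u)$. Then
$$|\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}|\le C_1\omega(s,t)^\gamma,\qquad C_1=C_1(\sigma,p,H).$$

*Proof.* By Chen's relation, $\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}=\sum_{1\le|w|\le N}\Delta^w\mathbf X^w_{u,t}$, where
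$$\Delta^w=\sigma_w(u,Y)-\sum_{0\le|v|\le N-|w|}\sigma_{vw}(s,Y)\mathbf X^v_{s,u}.$$
Write $\omega=\omega(s,u)$. It suffices to show $|\Delta^w|\le C\omega^{\gamma-|w|\alpha}$.

Put $G=\sigma_w$, $m=k+1-|w|$ and $l=N-|w|\le m$. Expand $G(u,Y)$ to order $m$ by Theorem 4, with error $O(\omega^{\theta_m})$. Replace $Y_{s,u}$ by $\Xi_{s,u}$, at a cost $O(\omega)$. Then multiply out, and discard the terms of total word length greater than $l$. Since $(l+1)\alpha\le1$, we obtain
$$G(u,Y)=\sum_{j\ge0}\frac1{j!}\sum_{|v_1|+\dots+|v_j|\le l}\nabla^jG[\sigma_{v_1},\dots,\sigma_{v_j}](s,Y)\,\mathbf X^{v_1}_{s,u}\cdots\mathbf X^{v_j}_{s,u}+O\big(\omega^{\theta_m}+\omega^{(l+1)\alpha}\big),$$
where the words $v_i$ are nonempty. The error is $O(\omega^{\gamma-|w|\alpha})$.

The Leibniz rule and induction on $|v|$ give
$$\sigma_{vw}=\sum_{\{S_1,\dots,S_j\}}\nabla^jG[\sigma_{v|S_1},\dots,\sigma_{v|S_j}].$$
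The sum is over set partitions of the positions of $v$, and $v|S$ is the subword in the positions $S$.

By the shuffle identity, $\mathbf X^{v_1}\cdots\mathbf X^{v_j}$ is the sum of $\mathbf X^v$ over all words $v$ and ordered partitions $(S_1,\dots,S_j)$ with $v|S_i=v_i$. The main term above therefore equals $\sum_{|v|\le l}\sigma_{vw}(s,Y)\mathbf X^v_{s,u}$, as required. If $N\le2$, then $j\le l\le1$ and no shuffle identity is used. ∎

We now adapt Davie's Euler-scheme argument [7].

**The scheme.** Take a partition $(t_i)$ of $[t_0,T]$ with $\omega_X(t_i,t_{i+1})\le1$. Extend $\xi$ recursively by
$$Y(t)=Y(t_i)+b(t_i,Y)(t-t_i)+\Xi_{t_i,t},\qquad t\in[t_i,t_{i+1}].$$
Let $B$ be a continuous path with slope $b(t_i,Y)$ on $[t_i,t_{i+1}]$, and put $E_{s,t}=Y_{s,t}-B_{s,t}-\Xi_{s,t}$. Fix $T'\le T$ and work on $[t_0,T']$ with
$$\Gamma=\sup_{r\le T'}|b(r,Y)|<\infty,\qquad\omega(s,t)=\omega_X(s,t)+\Gamma(t-s).$$
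The constants $C_0,H,\Lambda,\delta$ below depend only on $\sigma$ and $p$.

Let $\omega(s,t)\le1$. Then $|Y_{s,t}|\le C_0\omega(s,t)^\alpha$ in two cases: when $s,t$ lie in one cell (by Chen's relation), and when $|E_{s,t}|\le\omega(s,t)$. Put $H=3C_0$. Splitting an interval at its first and last grid points gives the following.

$(*)$ If $\omega(s,t)\le1$ and $|E|\le\omega$ for all pairs of grid points in $[s,t]$, then $|Y_{r,r'}|\le H\omega(r,r')^\alpha$ throughout $[s,t]$.

**The remainder.** Let $\Lambda=2C_1/(1-2^{1-\gamma})$, and choose $\delta\le1$ with $\Lambda\delta^{\gamma-1}\le1$. We claim that
$$|E_{s,t}|\le\Lambda\,\omega(s,t)^\gamma\quad\text{for grid points with }\omega(s,t)\le\delta. \tag{4}$$

We use induction on the number of cells in $[s,t]$. For a single cell, $E_{s,t}=0$. Otherwise let $u$ be the last grid point in $[s,t)$ with $\omega(s,u)\le\omega(s,t)/2$, and let $u'$ be the next grid point. Then $\omega(u',t)\le\omega(s,t)/2$. Since $E_{u,u'}=0$,
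$$E_{s,t}=E_{s,u}+E_{u',t}+(\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t})+(\Xi_{u,u'}+\Xi_{u',t}-\Xi_{u,t}).$$
By the induction hypothesis and $(*)$, the assumptions of Lemma 6 hold on $[s,u]$ and on $[u,u']$. Thus $|E_{s,t}|\le(2^{1-\gamma}\Lambda+2C_1)\omega(s,t)^\gamma$, which is (4).

Applying $(*)$ again,
$$|Y_{s,t}|\le H\omega(s,t)^\alpha\quad\text{whenever }\omega(s,t)\le\delta. \tag{5}$$

**A uniform bound.** For $t_0\le a\le T'$, estimate (5) and the growth bound on $b$ give
$$\|Y_{T'}\|_\infty\le\|Y_a\|_\infty+H+\frac H\delta\Big(\omega_X(t_0,T)+K_b(T'-a)(1+\|Y_{T'}\|_\infty)\Big).$$
If $HK_b(T'-a)\le\delta/2$, the term containing $\|Y_{T'}\|_\infty$ on the right can be absorbed. After finitely many such steps, $\|Y\|_\infty$ is bounded independently of the partition. So (4) and (5) hold on $[t_0,T]$ with a single control for all partitions.

**The limit.** By Arzelà–Ascoli, the schemes converge uniformly along some sequence of partitions with mesh tending to $0$. The functionals $b$ and $\sigma_w$ are continuous, and so is $\mathbf X$. Hence (4) passes to the limit and gives (3) when $\omega(s,t)<\delta$. For the remaining pairs, (3) follows from boundedness. Since $\gamma>1$, (3) implies (2). This proves (a).

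For (b), let $\psi_R\in C_c^\infty(\mathbb R^q;\mathbb R^q)$ be the identity on the ball of radius $R+1$. The functional $\sigma(t,\psi_R\circ x)$ is bounded and lies in $\mathcal L^k$. When $\|x_t\|_\infty\le R$, it agrees with $\sigma$, together with its vertical derivatives.

Take $R>\|\xi\|_\infty$, apply (a), and stop when $|Y|$ first reaches $R$. Restart from that history with $R+1$, and continue. Either $T$ is reached after finitely many steps, or the resulting solution is unbounded. ∎

## 4. A finite-difference cascade

Both counterexamples come from one construction. The functional stores a polynomial and evaluates it at the current position. Oscillations of the path on $k+1$ scales then take $k+1$ successive difference quotients of the stored polynomial.

In Sections 4–6 we take $T=1$. There is no drift, and $b$ denotes a time. For scalar paths write $\|x\|_I=\sup_I|x|$, and let $[x]_\alpha$ be the Hölder seminorm. Let $\mathcal P$ be the space of real polynomials of degree at most $k$, normed by the largest absolute value of a coefficient.

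A *memory* is a $\mathcal P$-valued functional $\mu$ such that the functionals
$$F_j^\mu(t,x)=\mu(t,x)^{(j)}(x(t))$$
satisfy $\nabla F_j^\mu=F_{j+1}^\mu$ for $j<k$. Memories can be added, and they can be multiplied by functions of time.

Suppose $\mu(t,\cdot)=0$ for $t\le a$, and let $\lambda(x)$ depend only on $x|_{[0,a]}$. Then $\lambda\mu$ is a memory, because vertical perturbations after time $a$ do not affect $\lambda$. It is static if $\mu$ is.

Fix $\eta\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-k-5,k+5]$. All driving paths below take values in this interval. Put
$$F^\mu(t,x)=\eta(x(t))F_0^\mu(t,x).$$
If $\mu$ is bounded and Lipschitz, the Leibniz rule gives, for $j\le k$,
$$\sup|\nabla^jF^\mu|\le C_k\sup\|\mu\|,\qquad\operatorname{Lip}(\nabla^jF^\mu)\le C_k(\sup\|\mu\|+\operatorname{Lip}\mu). \tag{6}$$
If $\mu$ is also static, then $F^\mu\in\mathcal L_0^k$.

For piecewise linear $X$, the *gain* of $(\mu,X)$ is $\int_0^1F_0^\mu(t,X)\,dX(t)$.

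An interval $[s,s']$ is *quiet* for $(\mu,X)$ if there are $P\in\mathcal P$ and a radius $\rho>0$ such that
$$\mu(t,x)=P\quad\text{whenever } t\in[s,s'] \text{ and } \|x-X\|_{[0,s]}\le\rho .$$
Subintervals of quiet intervals are quiet. If $\mu$ does not depend on $x|_{[0,a)}$, where $a\le s$, then $[0,s]$ may be replaced by $[a,s]$ in this definition.

**Proposition 7.** There is a constant $A=A(k)$ with the following property. Let $p>1$, $J=[a,b]\subset[0,1]$, $|c|\le1$ and $\varepsilon\in(0,1]$. Let $L,M_0,\dots,M_k$ be positive integers, and put
$$V_m=2^{k+1-m}L\,M_m^{-p}\prod_{j=m}^kM_j,\qquad V_*=2(3\varepsilon M_0)^pV_0,\qquad V=V_*+\sum_{m=0}^kV_m .$$
Then there are a continuous piecewise linear path $Z$, vanishing outside $(a,b)$, and a static memory $\nu$, depending only on $x|_J$ and vanishing for $t\le a$, such that with $X=c+Z$:

1. We have $0\le Z\le3\varepsilon+\sum_mM_m^{-1}$ and $[Z]_\alpha\le(k+2)(V/|J|)^\alpha$. The total variation of $Z$ is at most $ALM_0\cdots M_k$.
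2. We have $\sup\|\nu\|\le A\varepsilon$ and $\operatorname{Lip}\nu\le A$.
3. If $t\ge b$ and $\|x-X\|_J\le\varepsilon/A$, then $\nu(t,x)=0$.
4. The gain of $(\nu,X)$ is $L\varepsilon$.
5. $J$ contains finitely many non-overlapping quiet intervals of total length $|J|(1-V_*/V)$.

We call $(\nu,Z)$ a *cascade*. The essential point is that $A$ does not depend on $L$ or on the $M_m$. This comes from the next lemma.

Fix a reference path $X$. A *$(\rho,K)$-block* on $I=[a,b]$ with *output* $P\in\mathcal P$ is a static memory $\mu$ such that:

- $\mu$ depends only on $x|_I$ and vanishes for $t\le a$;
- $\sup\|\mu\|\le K\rho$ and $\operatorname{Lip}\mu\le K$;
- $\mu(t,x)=P$ whenever $t\ge b$ and $\|x-X\|_I\le\rho$.

Let $\chi$ equal $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$, and be affine in between.

**Lemma 8.** Let $\mu_i$ be $(\rho,K)$-blocks with outputs $P_i$, on successive non-overlapping intervals $I_i=[a_i,b_i]\subset[a,b]$. Suppose $\sum_i\|P_i\|\le K\rho$. Put $\lambda_i(x)=\chi(\|x-X\|_{[a,a_i]}/\rho)$. Then $\mu=\sum_i\lambda_i\mu_i$ is a $(\rho/2,12K)$-block on $[a,b]$ with output $\sum_iP_i$.

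*Proof.* Only the two bounds need proof. Since $\mu(t,x)=\mu(1,x_t)$, it suffices to consider $t=1$. Write
$$\mu(1,x)=\sum_i\lambda_i(x)P_i+\sum_ig_i(x),\qquad g_i(x)=\lambda_i(x)\big(\mu_i(1,x)-P_i\big).$$
The first sum is bounded by $K\rho$ and is $2K$-Lipschitz. Each $g_i$ is bounded by $2K\rho$ and is $5K$-Lipschitz.

If $g_i(x)\ne0$, then $\|x-X\|_{I_i}>\rho$, and so $\lambda_j(x)=0$ for all $j>i$. Thus at most one $g_i$ is nonzero at any given $x$. Hence $\sum_ig_i$ is bounded by $2K\rho$ and is $10K$-Lipschitz. ∎

*Proof of Proposition 7.*

**The path.** Put $r_m=1/M_m$. We define signed loops $W_m(y,\pm)$ based at $y\in\mathbb R$. The loop $W_0(y,\pm)$ is a *tent* carrying the sign $\pm$: it goes from $y$ to $y+3\varepsilon$ and back. The loop $W_{m+1}(y,\pm)$ consists of $M_m$ repetitions of the cycle
$$W_m(y,\pm);\quad\text{move to }y+r_m;\quad W_m(y+r_m,\mp);\quad\text{move back to }y .$$
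On $J$, let $X$ perform $L$ repetitions of $W_{k+1}(c,+)$.

There are $2^{k+1-m}LM_m\cdots M_k$ moves of level $m$, and $2^{k+2}LM_0\cdots M_k$ sides of tents. So the $p$-th powers of the heights of all segments sum to $V$. Traverse each segment of height $r$ linearly, in time $|J|r^p/V$.

Then $Z=X-c$ is a sum of $k+2$ paths, one for the tents and one for each level. Each has values in $[0,r]$ and speed at most $r^{1-p}V/|J|$, where $r$ is the corresponding height. Its Hölder seminorm is therefore at most
$$r^{1-\alpha}(r^{1-p}V/|J|)^\alpha=(V/|J|)^\alpha .$$
This proves property 1.

**Polynomials.** Put
$$Q_0(v)=\frac1\varepsilon\int_\varepsilon^{2\varepsilon}\frac{(v-u)^{k+1}}{(k+1)!}\,du,\qquad Q_{m+1}(v)=\frac{Q_m(v)-Q_m(v-r_m)}{r_m}=\int_0^1Q_m'(v-sr_m)\,ds .$$
The coefficients of $Q_m$ are bounded in terms of $k$. Its leading term is $v^{k+1-m}/(k+1-m)!$. In particular $Q_{k+1}=1$.

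**The memory of a tent.** Suppose a tent $W_0(y,\pm)$ rises during $[s,s']$. Define
$$\zeta(t,x)(v)=\pm\int_{x(t\wedge s)}^{x(t\wedge s')}1_{[y+\varepsilon,\,y+2\varepsilon]}(u)\,\frac{(v-u)^k}{k!}\,du. \tag{7}$$
This is static and vanishes for $t\le s$. For $t>s'$, vertical perturbations do not move the limits of integration. For $s<t\le s'$, with $z=x(t)$,
$$F^\zeta_j(t,x)=\pm\int_{x(s)}^z1_{[y+\varepsilon,\,y+2\varepsilon]}(u)\frac{(z-u)^{k-j}}{(k-j)!}\,du .$$
For $j<k$ its derivative in $z$ is $F^\zeta_{j+1}$. So $\zeta$ is a memory.

If $x$ is within $\varepsilon$ of $X$ during the tent, then $x(s)\le y+\varepsilon$ and $x(s')\ge y+2\varepsilon$. Thus $\zeta$ is an $(\varepsilon,C_k)$-block with output $\pm\varepsilon Q_0'(\cdot-y)$.

**The full memory.** Suppose each occurrence of $W_m(y,\pm)$ carries a block with output $\pm\varepsilon Q_m'(\cdot-y)$. Apply Lemma 8 to the two blocks in a cycle. This gives a block with output $\pm\varepsilon r_mQ'_{m+1}(\cdot-y)$. Apply the lemma again to the $M_m$ cycles. This gives a block for $W_{m+1}(y,\pm)$ with output $\pm\varepsilon Q'_{m+1}(\cdot-y)$. Finally, apply it to the $L$ copies of $W_{k+1}(c,+)$, whose outputs are $\varepsilon Q_{k+1}'=0$. Call the result $\nu$.

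There are $2k+3$ stages. At each stage $\sum\|P_i\|\le C_k\varepsilon$ and $\rho\ge\rho_0:=2^{-2k-3}\varepsilon$. So the hypothesis of Lemma 8 holds after enlarging $K$ to a constant depending only on $k$. This proves properties 2 and 3.

The memory $\nu$ is the sum of the tent memories, each multiplied by a product of cutoffs. That product equals $1$ if $x$ stays within $\rho_0$ of $X$ from time $a$ to the start of the tent.

Now suppose $x$ stays within $\rho_0$ of $X$ until the start of a move. During that move, all earlier tents contribute exactly their outputs, and all later tents contribute zero. So every move occupies a quiet interval. This proves property 5.

**The gain.** Along $X$ all cutoffs equal $1$. Define $\hat\zeta$ by (7) with $k+1$ in place of $k$. Its integrand vanishes at $u=v$, so almost everywhere
$$\frac d{dt}\big[\hat\zeta(t,X)(X(t))\big]=\zeta(t,X)(X(t))\,\dot X(t).$$
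The gain is therefore the sum of $\hat\zeta(b,X)(c)$ over all tents. Each tent has $\hat\zeta(b,X)=\pm\varepsilon Q_0(\cdot-y)$. By the recursion for $Q_m$, these polynomials sum to $L\varepsilon Q_{k+1}=L\varepsilon$. This proves property 4. ∎

## 5. Proof of Theorem 2

Let $I=[a_0,b_0]\subset[0,1]$. Call a pair $(\mu,X)$ *admissible on $I$* if:

- $X$ is continuous and piecewise linear, vanishes outside $(a_0,b_0)$, and satisfies $[X]_\alpha<1$;
- $\mu$ is a memory that depends only on $x|_I$ and vanishes for $t\le a_0$, and $\mu(t,X)=0$ for $t\ge b_0$;
- $\sup\|\mu\|<1$, and each $\mu(t,\cdot)$ is $(A+1)$-Lipschitz;
- $\|\mu(t,x_s)-\mu(s,x)\|\le K'(t-s)$ for all $s\le t$ and all $x$, with some constant $K'<1$.

An admissible $\mu$ is $(A+1)$-Lipschitz for $d_\infty$.

**Proposition 9.** If $p\ge p_k$, then every interval $I$ carries admissible pairs with arbitrarily large gain. If $p>p_k$, the memory can be taken static.

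*Proof.* Put $\vartheta=p\beta^{k+1}\ge1$. For $\kappa\in(0,1]$ and a large integer $M$, choose the parameters of a cascade on $J$ as
$$M_m=\lceil M^{\beta^m}\rceil,\qquad\varepsilon=\kappa/M,\qquad L=\lfloor c_1|J|M^\vartheta\rfloor. \tag{8}$$
Since $\sum_{j=m}^k\beta^j-p\beta^m=-\vartheta$ for every $m$, we have $V\le C_{k,p}LM^{-\vartheta}$. Fix $c_1=c_1(k,p)>0$ small enough. Then, for large $M$,
$$[Z]_\alpha\le\tfrac14,\qquad\text{gain}\ge\tfrac12c_1\kappa|J|M^{\vartheta-1},\qquad V_*/V\le2(3\kappa)^p. \tag{9}$$
Also $\|Z\|_\infty\to0$ as $M\to\infty$.

If $p>p_k$, then $\vartheta>1$. Taking $J=I$, $c=0$, $\kappa=1$ and $M$ large proves the proposition in this case.

Now let $p=p_k$, so that $\vartheta=1$. We superpose cascades of very different sizes. Suppose that:

- $(\mu,X)$ is admissible, and $\mu(t,\cdot)=0$ for $t\ge b_0$;
- $\mathcal S$ is a finite family of non-overlapping quiet intervals in $I$, of total length $|\mathcal S|>|I|/2$.

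**Claim.** For every $\kappa\in(0,1]$ there is an admissible pair $(\mu',X')$, with $\mu'(t,\cdot)=0$ for $t\ge b_0$, whose gain exceeds that of $(\mu,X)$ by at least $c_1\kappa|I|/32$. It has a finite family $\mathcal S'$ of non-overlapping quiet intervals with $|\mathcal S'|\ge|\mathcal S|-2(3\kappa)^p|I|$.

The claim implies the proposition. Start from $\mu=0$, $X=0$ and $\mathcal S=\{I\}$. Apply the claim with $\kappa_i=\kappa_0/i$ for $i=1,2,\dots$, where $\kappa_0$ is so small that $\sum_i2(3\kappa_i)^p<\frac12$. The quiet length stays above $|I|/2$, and the gains tend to infinity.

*Step 1: creating pauses.* Divide $I$ into $n$ equal cells. On each cell let $\tilde X$ pause during the first half, and follow $X$ at double speed during the second half. As $n\to\infty$, $\tilde X\to X$ uniformly with bounded Lipschitz constants. Hence $[\tilde X-X]_\alpha\to0$. The gains also converge, because the integrands converge uniformly and $d\tilde X\to dX$ weakly.

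Let $\mathcal U$ be the family of pauses contained in an interval of $\mathcal S$. Fix $n$ so large that:

- $(\mu,\tilde X)$ is admissible, and the gain has dropped by at most $c_1\kappa|I|/64$;
- the intervals of $\mathcal S$ are quiet for $(\mu,\tilde X)$, with a common radius $\rho$;
- the pauses in $\mathcal U$ have total length at least $|I|/4$.

*Step 2: inserting cascades.* Let $U=[a,a'']\in\mathcal U$ have midpoint $a'$. Let $(\nu_U,Z_U)$ be the cascade (8) on $J=[a,a']$, with $c=\tilde X(a)$. Let $\phi_U$ equal $1$ up to $a'$ and $0$ from $a''$ on, and be affine in between. Put
$$\lambda_U(x)=\chi\big(\|x-\tilde X\|_{[a_0,a]}/\rho\big),\qquad\mu'=\mu+\sum_U\phi_U\lambda_U\nu_U,\qquad Z=\sum_UZ_U,\qquad X'=\tilde X+Z .$$
The term of $\mu'$ indexed by $U$ vanishes unless $t$ is in the interior of $U$. We check the claim for large $M$, keeping all other data fixed.

*Bounds on $\mu'$.* Each $\lambda_U\nu_U$ is static and bounded by $A\varepsilon$. So $\sup\|\mu\|$ and $K'$ increase by $O(\varepsilon)$, and they remain below $1$.

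Fix $t\in U$. On the set $\{\|x-\tilde X\|_{[a_0,a]}\le\rho\}$, the map $\mu(t,\cdot)$ is constant. There $\mu'(t,\cdot)$ has Lipschitz constant at most $A+2A\varepsilon/\rho\le A+1$. On the set $\{\|x-\tilde X\|_{[a_0,a]}\ge\rho\}$ we have $\mu'(t,\cdot)=\mu(t,\cdot)$. A segment joining these two sets meets their intersection. Hence $\mu'(t,\cdot)$ is $(A+1)$-Lipschitz everywhere.

*The Hölder bound.* We have $[Z]_\alpha\le\frac12$. Choose $h_0>0$ with $\operatorname{Lip}(\tilde X)h_0^\beta\le\frac14$. On intervals of length at most $h_0$, the Hölder quotient of $X'$ is at most $\frac34$. On longer intervals it is at most $[\tilde X]_\alpha+2\|Z\|_\infty h_0^{-\alpha}$, which is less than $1$ for large $M$.

*Quiet intervals.* Take $M$ so large that $\|Z\|_\infty\le\rho/4$. If $\|x-X'\|_{[a_0,a]}\le\rho/4$, then $\lambda_U(x)=1$, and $\mu(t,x)$ equals a fixed polynomial $P_U$ for $t\in U$. The following intervals are therefore quiet for $(\mu',X')$:

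- the pieces of the intervals of $\mathcal S$ that lie outside the pauses in $\mathcal U$;
- the second halves $[a',a'']$, by property 3;
- the quiet intervals of each cascade, by property 5.

By (9), the total length lost is at most $2(3\kappa)^p|I|$.

*The gain.* On $U$ the old memory contributes $\int_UP_U(X')\,dX'=0$, since $X'$ returns to its starting value. The cascade contributes at least $c_1\kappa|U|/4$. These contributions total at least $c_1\kappa|I|/16$.

Outside the pauses in $\mathcal U$ we have $\mu'=\mu$ and $dX'=d\tilde X$. So the integral there changes by $O(\|Z\|_\infty)$, which is at most $c_1\kappa|I|/64$ for large $M$. Together with Step 1, the net increase is at least $c_1\kappa|I|/32$. ∎

*Proof of Theorem 2.* For $n\ge1$ choose an admissible pair $(\mu_n,X_n)$ on $I_n=[2^{-n},2^{1-n}]$ with gain at least $2^n$. Put
$$X=\sum_nX_n,\qquad F=\sum_n2^{-n}F^{\mu_n}.$$
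Then $[X]_\alpha\le2$. By (6), $F$ is a bounded element of $\mathcal L^k$. It lies in $\mathcal L^k_0$ if the $\mu_n$ are static. Since $\mu_n(t,X)=\mu_n(t,X_n)$ vanishes for $t\notin I_n$,
$$\int_{I_n}F(t,X)\,dX\ge1\quad\text{for every }n .$$

On $[s,\tau]$ with $s>0$ the driver is Lipschitz, so the terms with $|w|\ge2$ do not contribute to the limit in (2). Any solution is therefore classical on $(0,\tau]$. Continuity at $0$ forces $Y^1=X$. Then $Y^2(2^{1-n})-Y^2(2^{-n})\ge1$ for all large $n$. This contradicts the continuity of $Y^2$ at $0$. ∎

**Remark 10.** The exponent in Theorem 4 is optimal. Take $M_m$ as in (8) and $\varepsilon=1/M$, and use only the single loop $W_k(0,+)$ with its block. The $p$-th powers of its segment heights sum to $O(M^{-p\beta^k})$. So the loop can be run in time $h=M^{-p\beta^k}$ with a bounded Hölder constant. Its output is $\varepsilon Q_k'=\varepsilon$. The remainder $R^k$ over the loop is therefore $1/M=h^{\theta_k}$, while all Lipschitz constants stay bounded.

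## 6. Proof of Theorem 3

It suffices to treat $1<p<2$. Choose positive integers $e_k,\dots,e_0,e$, in this order, with
$$(p-1)e_m\ge4+\sum_{j>m}e_j,\qquad pe\ge4+\sum_je_j .$$
Let $a_n=1/n$. On $J_n=[a_{n+1},a_n]$ take the cascade $(\nu_n,Z_n)$ with
$$c=0,\qquad L=n^2,\qquad M_m=n^{e_m},\qquad\varepsilon=n^{-e}.$$
Then $V\le Cn^{-2}\le C'|J_n|$. Hence $X=\sum_nZ_n$ is $\alpha$-Hölder.

Put $F_n=F^{\nu_n}/(L\varepsilon)$. By (6), its vertical derivatives of orders $0,\dots,k$ are bounded by $Cn^{-2}$ and are $Cn^e$-Lipschitz. The function $F_n(\cdot,X)$ vanishes outside the interior of $J_n$, and $\int_{J_n}F_n(t,X)\,dX=1$.

For paths $y=(y^1,y^2)$ define
$$F(t,y)=\sum_{n\ge1}\min\big(|y^2(t\wedge a_{n+1})|,\,2^{-n-1}\big)\,F_n(t,y^1),\qquad\sigma=(1,F).$$
The $n$-th term vanishes for $t\le a_{n+1}$. At later times, vertical perturbations do not affect its first factor. So its vertical derivatives up to order $k$ are static, are bounded by $C2^{-n}$, and have Lipschitz constants at most $C(n^{-2}+2^{-n}n^e)$. These bounds are summable, so $\sigma\in\mathcal L^k_0$.

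Let $f(t)=\sum_n2^{-n-1}F_n(t,X)$. By property 1, the variation of $F_n(\cdot,X)$ grows at most polynomially in $n$. Thus $f$ is continuous and of bounded variation. The Riemann–Stieltjes integral $z(t)=\int_0^tf\,dX$ exists, and
$$z(a_{n+1})=\sum_{j>n}2^{-j-1}=2^{-n-1}.$$
For $\lambda\in[0,1]$ let $Y=(X,\lambda z)$. Then $F(t,Y)=\lambda f(t)$, so $Y$ solves $dY=\sigma(t,Y)\,dX$ with $Y(0)=0$. These solutions are distinct on every interval $[0,\tau]$.

Finally,
$$|z_{s,t}-f(s)X_{s,t}|\le\operatorname{Var}_{[s,t]}(f)\,[X]_\alpha(t-s)^\alpha .$$
If $X$ is viewed as a rough path of higher order, the terms of $\Xi_{s,t}$ with $|w|\ge2$ are $O((t-s)^{2\alpha})$, and $2\alpha>1$. This gives (3), and hence (2). ∎

## 7. Unbounded coefficients can explode

Explosion for unbounded vector fields is a known phenomenon [4, 7]. We give an example that satisfies (A). Consider
$$dY^1=Y^2\,dX^1,\qquad dY^2=\cos(Y^1)\,dX^2 .$$
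All derivatives of positive order of these vector fields are bounded.

Start at $Y=(-\pi,R)$ with $R\ge1$, and put $a=1/R$. Let $X$ run through six straight segments with increments
$$(0,-a),\quad\Big(\frac\pi{R+a},0\Big),\quad(0,2a),\quad\Big(\frac\pi{R+3a},0\Big),\quad(0,-a),\quad\Big(\frac{-2\pi}{R+4a},0\Big).$$
The solution ends at $(-\pi,R+4/R)$. Repeat this cycle with $R_1=1$ and $R_{n+1}=R_n+4/R_n$, running the $n$-th cycle on $[1-\frac1n,1-\frac1{n+1}]$. Then $R_n^2\ge n$. The solution is unique on $[0,1)$ and unbounded.

It remains to check that $X$ defines a $p$-rough path on $[0,1]$ for every $p\in(2,3)$. Up to $O(R^{-3})$, the six increments are those of a closed figure eight of length $O(1/R)$ and signed area zero. So the first two iterated integrals over the $n$-th cycle are $O(R_n^{-3})$.

Give the $n$-th cycle the mass $R_n^{-p}$, spread proportionally to arclength. The total mass is finite because $p>2$. Let $\omega(s,t)$ be $t-s$ plus the mass of $[s,t]$.

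For $|w|\le2$, the bound $|\mathbf X^w_{s,t}|\le C\omega(s,t)^{|w|/p}$ holds within one cycle, by the length bound. Over a union of whole cycles, both levels are $O(\sum R_n^{-3})=O(\omega(s,t))$, so the bound holds there too. Chen's relation extends it to all intervals, and extends $\mathbf X$ continuously to $t=1$. Thus the equation satisfies (A) but has no solution on $[0,1]$.
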